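\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{unnumbered}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Aff}{\mathbb A}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Matrices of Fractional Power Series]{Pontryagin Duality for Matrices of Fractional Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen proved that, over a complete algebraically closed non-archimedean field, the kernel of a nonzero everywhere convergent series $\sum_{i\in\Z}a_iz^{q^i}$ is the Pontryagin dual of the kernel of its adjoint. He asked for a version in several variables. We prove one for every matrix $A$ of such series, of any shape and with no further hypothesis: the connected components of the Berkovich zero set of $A$ form a locally compact group, whose dual is the corresponding group for $A^*$. Passing to components cannot be avoided. The kernels themselves are dual if and only if both are locally compact, and this happens if and only if $A$ and $A^*$ are both open, or equivalently both surjective.
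\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime $p$, and a field $C\supseteq\Fq$ that is algebraically closed and complete for a nontrivial non-archimedean absolute value. Write $\tau$ for the map $z\mapsto z^q$. A nonzero $\Fq$-linear polynomial $f=\sum a_i\tau^i$ has an adjoint $f^*=\sum\tau^{-i}a_i$, introduced by Ore~\cite{Ore}. Elkies~\cite{Elkies} and Poonen~\cite{Poonen} found that the finite groups $\ker f$ and $\ker f^*$ are dual. The main theorem of~\cite{Poonen} (Theorem~10 there) extends this to the ring $\FF$ of all series $\sum_{i\in\Z}a_i\tau^i$ that converge everywhere on $C$: for nonzero $f\in\FF$, the two kernels are locally compact and Pontryagin dual to each other.

Question~2 of~\cite{Poonen} asks what happens in several variables. A matrix $A$ over $\FF$ has an adjoint $A^*$, and Poonen defines a pairing $\ker A\times\ker A^*\to\Fq$, but leaves its duality properties open. When the entries are finite sums, one can diagonalize $A$ over the principal ideal domain $C\{\tau,\tau^{-1}\}$ and recover a case of Serre's duality for unipotent groups~\cite{Serre,Begueri}. For infinite series this method is not available, and the expected statement is false. We will exhibit a $2\times2$ matrix of entire functions whose kernel is zero, while the kernel of its adjoint is not even locally compact.

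The remedy is to take the zero set $Z(A)$ of $A$ in Berkovich affine space and pass to its space $\pi_0Z(A)$ of connected components. In one variable this changes nothing when $f\ne0$. In general it removes every obstruction.

\begin{unnumbered}
For every $m\times n$ matrix $A$ over $\FF$, the spaces $\pi_0Z(A)$ and $\pi_0Z(A^*)$ are locally compact $\Fq$-vector spaces, and Poonen's pairing identifies each with the Pontryagin dual of the other.
\end{unnumbered}

We also determine when the one-variable statement holds verbatim: it does so as soon as both kernels are locally compact.

The proof studies the approximate kernels $\{|u|\le R,\ |Au|\le s\}$, which have finitely many components. A Hahn--Banach theorem for $\Fq$-linear polynomials shows that their characters come from approximate zeros of $A^*$. We must then let $R\to\infty$ and $s\to0$, and duality reverses the order of these two limits. They are controlled by an integer-valued rank, which is monotone in both parameters and hence eventually constant.

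The one-variable theory has been developed further by Ferraro~\cite{Ferraro} and by Bassil and Papanikolas~\cite{BP}. Adjoints of $t$-modules are studied by Huang and Papanikolas~\cite{HP}, and a related duality for Banach--Colmez spaces by Ansch\"utz and Le Bras~\cite{AL}. We know of no earlier duality theorem for general matrices over $\FF$. The digit expansions in Section~\ref{hb} are a variant of Conrad's digit principle~\cite{Conrad}. Our extension theorem is modelled on Ingleton's~\cite{Ingleton}; for the model theory of valued modules over twisted polynomial rings, see~\cite{BelairPoint}. Proposition~\ref{decomp} was suggested by the exactness condition for two-parameter persistence modules in~\cite{CO}.

\section{Analytic kernels and their components}
\label{statements}

An \emph{extension} of $C$ will mean a complete algebraically closed valued extension field. Vectors carry the maximum norm, and $\Delta_r$ and $\Delta_r'$ denote the closed and open balls of radius $r$ about $0$. A series $\sum a_i\tau^i$ lies in $\FF$ when $a_i\to0$ as $i\to-\infty$ and $|a_i|^{1/q^i}\to0$ as $i\to+\infty$.

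Let $A=\sum A_i\tau^i$ be an $m\times n$ matrix over $\FF$. Its adjoint is $A^*=\sum\tau^{-i}A_i^{T}$, and $(PA)^*=A^*P^*$. We reserve the notation $\ker A$ for the kernel on $C^n$. For vectors $u,v$ of lengths $n,m$ over an extension, put $t_i=v\cdot A_i\tau^i(u)$ and
\begin{equation}\label{Bdef}
B_A(u,v)=\sum_{i<0}\ \sum_{0\le j<-i}t_i^{q^j}\ -\ \sum_{i>0}\ \sum_{-i\le j<0}t_i^{q^j}.
\end{equation}
This is the $\Fq$-bilinear function of~\cite{Poonen}. It converges uniformly on bounded sets, since $t_i\to0$ as $i\to-\infty$ and $t_i^{1/q^i}\to0$ as $i\to+\infty$. Termwise computation gives
\begin{equation}\label{green}
B_A^q-B_A=u\cdot A^*v-v\cdot Au,\qquad B_{A^*}(v,u)=-B_A(u,v).
\end{equation}
In particular, $B_A(u,v)\in\Fq$ if $Au=0$ and $A^*v=0$.

Let $\Aff^n_C$ be Berkovich affine space, the space of multiplicative seminorms on $C[u_1,\dots,u_n]$ extending $|\;|$. It is connected and locally compact, its closed balls are compact, and it contains $C^n$ with its usual topology~\cite{Berkovich}. Every extension $C'$ gives a map $(C')^n\to\Aff^n_C$. The functions above are locally uniform limits of $q$-power roots of polynomials, so their absolute values are continuous on Berkovich space. This yields
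\begin{equation}\label{chain}
B_{PA}(u,v)=B_P(Au,v)+B_A(u,P^*v),
\end{equation}
because by~\eqref{green} the difference of the two sides is an $\Fq$-valued continuous function on a connected space, and it vanishes at $0$.

\begin{defn}
The \emph{analytic kernel} $Z(A)$ is the subset of $\Aff^n_C$ where $|Au|=0$. Its set $\pi_0Z(A)$ of connected components carries the quotient topology.
\end{defn}

We can now state the results. They are proved in Section~\ref{proofs}.

\begin{theorem}\label{main}
Let $A$ be any $m\times n$ matrix over $\FF$.
\begin{enumerate}
\item There is a unique $\Fq$-vector space structure on $\pi_0Z(A)$ such that, for every extension $C'$, the map to $\pi_0Z(A)$ from the kernel of $A$ on $(C')^n$ is linear. It makes $\pi_0Z(A)$ a locally compact Hausdorff topological vector space.
\item The function $B_A$ induces a continuous pairing
$$\pi_0Z(A)\times\pi_0Z(A^*)\longrightarrow\Fq,$$
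which identifies each factor with the Pontryagin dual of the other.
\end{enumerate}
\end{theorem}

Here, as usual, the trace $\Fq\to\mathbb F_p$ identifies the Pontryagin dual with the group $\Hom(\,\cdot\,,\Fq)$ of continuous linear forms.

\begin{theorem}\label{naive}
The following are equivalent.
\begin{enumerate}
\item $\ker A$ and $\ker A^*$ are locally compact.
\item $A\colon C^n\to C^m$ and $A^*\colon C^m\to C^n$ are open.
\item $A\colon C^n\to C^m$ and $A^*\colon C^m\to C^n$ are surjective.
\item $\ker A$ and $\ker A^*$ are locally compact and Pontryagin dual under $B_A$.
\end{enumerate}
They imply that $m=n$ and $\pi_0Z(A)=Z(A)=\ker A$.
\end{theorem}

Over a spherically complete field, the groups in Theorem~\ref{main} are quotients of the ordinary kernels.

\begin{theorem}\label{spherical}
If $C$ is spherically complete, then $\ker A\to\pi_0Z(A)$ is surjective. Its kernel is $\{u\in\ker A: B_A(u,\ker A^*)=0\}$.
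\end{theorem}

\section{Saturated fields}

It will be convenient to work over a field that has enough rational points.

\begin{lemma}\label{basechange}
Let $L$ be an extension of $C$, let $Y\subseteq\Aff^n_C$ be closed, and let $Y_L\subseteq\Aff^n_L$ be its preimage. Then $\pi_0Y_L\to\pi_0Y$ is a homeomorphism.
\end{lemma}

\begin{proof}
The map $Y_L\to Y$ is proper, hence closed. Its fiber over $\xi$ is the spectrum of $\mathcal H(\xi)\hat\otimes_CL$. Since $C$ is algebraically closed, the norm of this ring is multiplicative~\cite[Corollaire~3.14]{Poineau}. So the ring is a domain, and its spectrum is nonempty and connected~\cite[1.2.1 and 7.4.2]{Berkovich}. A closed surjection with connected fibers induces a homeomorphism on $\pi_0$.
\end{proof}

\begin{defn}
An extension $L$ is \emph{saturated} if, for all $N$, every nonempty $G_\delta$ subset of $\Aff^N_L$ contains a point of $L^N$.
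\end{defn}

\begin{lemma}
Every extension $L_0$ of $C$ lies in a saturated one.
\end{lemma}

\begin{proof}
Any set of extensions of a field embeds in a common extension. So we can build a tower $(L_\alpha)_{\alpha<\omega_1}$ in which every point of every $\Aff^N_{L_\alpha}$ comes from $L_{\alpha+1}^N$, taking completed unions at limit ordinals. Its union $L$ is complete and algebraically closed. A $G_\delta$ set containing $\xi\in\Aff^N_L$ contains all points at which a certain countable family of polynomials has the same absolute values as at $\xi$. These polynomials are defined over some $L_\alpha$, so $L_{\alpha+1}^N$ contains such a point.
\end{proof}

Fix a saturated $L$, with valuation ideal $\mm$ and residue field $k$. Countably many inequalities between continuous functions define a $G_\delta$ set. Hence $|L^\times|=\mathbb R_{>0}$, the field $k$ is uncountable, and a closed $G_\delta$ set is the closure of its $L$-points. We will often use the following consequence.
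\begin{quote}
(S) A decreasing sequence of nonempty compact $G_\delta$ subsets of $\Aff^N_L$ has a common $L$-point.
\end{quote}
In particular, $L$ is spherically complete. From now on analytic spaces are taken over $L$ unless we say otherwise. Sums, indices and linear maps of such spaces refer to their $L$-points.

\section{A Hahn--Banach theorem}
\label{hb}

Let $\RR=L\{\tau,\tau^{-1}\}$. Let $M=\RR^n$ be the left $\RR$-module of $\Fq$-linear fractional polynomials in $u_1,\dots,u_n$, and let $M^+=M\cap L[u]$.

\begin{defn}
A \emph{gauge} on $M$ is an ultrametric seminorm with $\|cF\|=|c|\,\|F\|$ for $c\in L$ and $\|F^q\|=\|F\|^q$. Its \emph{polar} is the set of $\xi\in\Aff^n_L$ with $|F(\xi)|\le\|F\|$ for all $F\in M$.
\end{defn}

Since $L$ is spherically complete, the distance from a vector to a finite-dimensional subspace is attained. So the Gram--Schmidt process extends any finite independent orthogonal family in $M^+$ to an orthogonal basis $e_1,e_2,\dots$. The polar is defined by the conditions $|e_i|\le\|e_i\|$, and is therefore a compact $G_\delta$ set. Call $e^a=\prod e_i^{a_i}$ a \emph{digit monomial} if $0\le a_i<q$ for all $i$.

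\begin{prop}\label{digit}
The digit monomials form a basis of $L[u]$. If $Y$ is the polar, then
\begin{equation}\label{digitnorm}
\max_Y\Bigl|\sum c_ae^a\Bigr|=\max_a|c_a|\prod_i\|e_i\|^{a_i}.
\end{equation}
In particular, for each $F\in M$ there is an $L$-point $x$ of $Y$ with $|F(x)|=\|F\|$.
\end{prop}

\begin{proof}
Filter $L[u]$ by the spans of products of at most $d$ elements of $M^+$. Since $F^q\in M^+$ for $F\in M^+$, there is a surjection
$$\Sym(M^+)/(F^q:F\in M^+)\longrightarrow\operatorname{gr}L[u].$$
For the basis $(u_i^{q^j})$ of $M^+$, the digit monomials are the ordinary monomials, and those of degree at most $d$ span the $d$-th step of the filtration. So the surjection is an isomorphism. The digit monomials in any basis of $M^+$ form a basis of its source, and the first assertion follows.

Define a seminorm on $L[u]$ by the right side of~\eqref{digitnorm}. We claim that $\|F_1\cdots F_d\|\le\prod\|F_j\|$ for $F_j\in M^+$. By orthogonality we may assume that the $F_j$ are basis vectors. If some $e_i$ occurs $q$ times, replace these factors by the single element $e_i^q\in M^+$ and use induction on $d$. Otherwise the claim holds by definition.

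It follows that the seminorm is submultiplicative. It is also independent of the orthogonal basis, since the claim bounds each of two such seminorms by the other. If $P=\sum c_ae^a$ involves only $e_1,\dots,e_N$, extend the orthogonal family $e_1^q,\dots,e_N^q$ to an orthogonal basis. Computing in that basis gives $\|P^q\|=\|P\|^q$. Thus $\|P\|$ equals the spectral radius of $P$, which is the maximum of $|P(\xi)|$ over the multiplicative seminorms $\xi$ bounded by $\|\;\|$ \cite[1.3.1]{Berkovich}. These are exactly the points of $Y$. The last assertion follows by saturation, applied to a $q$-power of $F$ lying in $M^+$.
\end{proof}

\begin{prop}\label{extension}
Let $M'\subseteq M$ be an $\RR$-submodule, and let $\lambda\colon M'\to L$ be $\RR$-linear with $|\lambda(F)|\le\|F\|$. Then the polar has an $L$-point $x$ with $F(x)=\lambda(F)$ for all $F\in M'$.
\end{prop}

\begin{proof}
Introduce a new variable $z$, and define a gauge on $\RR^{n+1}$ by
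$$\|F(u)+h(z)\|'=\inf_{F'\in M'}\max\bigl\{\|F-F'\|,\ |h(1)+\lambda(F')|\bigr\}.$$
The hypothesis on $\lambda$ gives $\|z\|'=1$. By Proposition~\ref{digit}, the polar of $\|\;\|'$ has an $L$-point $(x,z)$ with $|z|=1$. Since $\|z^q-z\|'=0$, we have $z\in\mathbb F_q^\times$, and after scaling $z=1$. Finally, $\|F\|'\le\|F\|$ for $F\in M$, and $\|F-\lambda(F)z\|'=0$ for $F\in M'$. So $x$ is as required.
\end{proof}

\begin{cor}\label{sum}
If the gauges $\|\;\|_1$ and $\|\;\|_2$ have polars $Y_1$ and $Y_2$, then the polar of their maximum is $Y_1+Y_2$.
\end{cor}

\begin{proof}
One inclusion is clear. For the other, let $x$ be an $L$-point of the polar of the maximum. Give $M\oplus M$ the gauge $\max\{\|F_1\|_1,\|F_2\|_2\}$. Apply Proposition~\ref{extension} to the diagonal submodule and the map $(F,F)\mapsto F(x)$.
\end{proof}

\section{Approximate kernels}
\label{approx}

For $R,s>0$ put
$$K(R,s)=\{\xi\in\Aff^n_L:|\xi|\le R,\ |A\xi|\le s\}.$$
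We may replace $A$ here by a truncation $\sum_{|i|\le N}A_i\tau^i$ with $N$ large. Raising the inequalities to the power $q^N$ then shows that $K=K(R,s)$ is a Weierstrass domain in a polydisc. We use the following standard facts~\cite[\S\S6.1.2, 6.3.4, 6.3.5, 7.1.5]{BGR}.

\begin{enumerate}
\item[(A1)] $K$ has finitely many components. Their characteristic functions are analytic, hence uniform limits of polynomials.
\item[(A2)] The reduction $\widetilde K$ is a reduced affine $k$-scheme of finite type and dimension $n$, and $K(L)\to\widetilde K(k)$ is surjective. A closed immersion of $K$ into a unit polydisc induces a finite morphism of reductions.
\item[(A3)] A nonempty strictly $C$-affinoid space has a $C$-point.
\end{enumerate}
When $R,s\in|C^\times|$, Lemma~\ref{basechange} shows that the components of $K$ come from strictly $C$-affinoid spaces, so (A3) applies to them.

Let $K^0=K^0(R,s)$ be the component of $0$. Translations by $L$-points of $K$ permute the components, and each component has an $L$-point. So $K^0$ is a subspace, and $\pi_0K=K/K^0$ is a finite $\Fq$-vector space.

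\begin{lemma}\label{character}
For each linear $\chi\colon\pi_0K\to\Fq$ and each $\epsilon>0$, there is $F\in M^+$ with $|F-\chi|\le\epsilon$ on $K$.
\end{lemma}

\begin{proof}
The supremum on $K$ is a gauge, and its polar is $K$, because $K$ is defined by bounds on elements of $M$. Choose an orthogonal basis $(e_i)$. By (A1), there is a polynomial $P=\sum c_ae^a$ with $|P-\chi|\le\epsilon$ on $K$. Then
$$P(u+u')-P(u)-P(u')\quad\text{and}\quad P(cu)-cP(u)\quad(c\in\Fq)$$
are bounded by $\epsilon$ for $u,u'\in K$.

Apply~\eqref{digitnorm} on $K\times K$, with the orthogonal basis consisting of the $e_i(u)$ and the $e_i(u')$. For $0\ne b\ne a$, the coefficient of $e^b(u)e^{a-b}(u')$ in the first polynomial is $c_a\prod\binom{a_i}{b_i}$. Hence $\|c_ae^a\|\le\epsilon$ unless $e^a$ is $1$ or of the form $e_i^{p^j}$. The second polynomial gives the same bound for $e^a=1$, and for $e^a=e_i^{p^j}$ with $1<p^j<q$. So we may take for $F$ the sum of the terms of $P$ in which $e^a$ is one of the $e_i$.
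\end{proof}

Thus $K^0$ is also defined by bounds on elements of $M$, and so it is the polar of its own supremum gauge.

\begin{lemma}\label{disc}
If $G\in M$ and $r=\max_{K^0}|G|$, then $G(K^0)=\Delta_r$.
\end{lemma}

\begin{proof}
We may assume that $G\neq0$ and $r=1$. If $G(K^0)$ met only finitely many cosets $c+\mm$, the open sets $|G-c|<1$ would partition $K^0$. Connectedness would then force $|G|<1$ on $K^0$, which is false. So the image of $G(K^0)$ in $k$ is infinite. It follows that $\max_{K^0}|h\circ G|=\max|h_i|$ for every $h=\sum h_i\tau^i\in\RR$. Given $c\in\Delta_1$, apply Proposition~\ref{extension} to the map $h\circ G\mapsto h(c)$ on $\RR G$.
\end{proof}

Suppose that $|u|\,|A^*v|<1$ and $|v|\,|Au|<1$. By~\eqref{green}, there is a unique $\langle u,v\rangle\in\Fq$ with
$$|B_A(u,v)-\langle u,v\rangle|<1.$$
This symbol is linear in each variable. When one variable is a fixed $L$-point, it is a locally constant function of the other on the open subset of Berkovich space where it is defined.

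\begin{prop}\label{finite}
Every linear map $\chi\colon\pi_0K(R,s)\to\Fq$ equals $\langle\,\cdot\,,v\rangle$ for some $v\in L^m$ with $|v|<1/s$ and $|A^*v|<1/R$.
\end{prop}

\begin{proof}
The statement is unaffected by a sufficiently long truncation of $A$, so assume that $A$ has entries in $\RR$. Choose $F\in M$ with $|F-\chi|<1$ on $K$. Then $|F^q-F|<1$ on $K$.

Define a gauge on $M$ by
$$\|G\|'=\inf\Bigl\{\max\bigl(\sup_{\Delta_R}|f|,\ \sup_{\Delta_s}|g|\bigr):G=f+gA,\ f\in\RR^n,\ g\in\RR^m\Bigr\}.$$
Its polar lies in $K$, so Proposition~\ref{digit} gives $\|F^q-F\|'<1$. Thus
$$F^q-F=f+gA,\qquad \sup_{\Delta_R}|f|<1,\qquad \sup_{\Delta_s}|g|<1.$$
The coefficient vectors of $f$ and $g$ satisfy $|f_i|R^{q^i}<1$ and $|g_i|s^{q^i}<1$. So $y=f^*(1)$ and $w=g^*(1)$ satisfy $|y|<1/R$ and $|w|<1/s$. By~\eqref{Bdef}, we also have $|B_f(u,1)|<1$ and $|B_g(Au,1)|<1$ on $K$. Put
$$E(u)=F(u)+B_f(u,1)+B_g(Au,1)+B_A(u,w)\in M.$$
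Three applications of~\eqref{green} give $E^q-E=u\cdot(y+A^*w)$. If $E$ were nonzero, the left side would involve two distinct powers of $\tau$. Hence $E=0$ and $A^*w=-y$. It follows that $|F+B_A(\,\cdot\,,w)|<1$ on $K$, and we take $v=-w$.
\end{proof}

Write $X$ for the analytic kernel over $L$, and put
$$X_R=X\cap\Delta_R=\bigcap_sK(R,s),\qquad X_R^0=\bigcap_sK^0(R,s).$$
The set $X^0_R$ is connected, being a decreasing intersection of compact connected sets. A subscript $*$ will indicate the same objects for $A^*$.

\begin{cor}\label{local}
Let $R>0$.
\begin{enumerate}
\item If $\chi\colon X\to\Fq$ is continuous and linear, then there is $v\in L^m$ with $|A^*v|<1/R$ and $\chi=\langle\,\cdot\,,v\rangle$ on $X_R$.
\item If $v\in L^m$ satisfies $|A^*v|<1/R$ and $\langle X_R,v\rangle=0$, then $v\in K_*^0(S,1/R)$ for all large $S$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Since $\chi$ vanishes on $X^0_R$, by compactness it vanishes on $X\cap K^0(R,s)$ for some $s$. So $\chi|_{X_R}$ factors through a subspace of $\pi_0K(R,s)$. Extend it linearly and apply Proposition~\ref{finite}.

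(2) Suppose not. For every $S>|v|$, some linear form on $\pi_0K_*(S,1/R)$ is then nonzero at $v$. By Proposition~\ref{finite} for $A^*$, the compact set $\{u\in K(R,1/S):\langle u,v\rangle\ne0\}$ is nonempty. Letting $S\to\infty$ and using (S), we get $u\in X_R$ with $\langle u,v\rangle\neq0$, a contradiction.
\end{proof}

\section{The rank function}
\label{rank}

For each $r>0$ choose a scalar of absolute value $r$, lying in $C$ if possible, and use it to identify $\Delta_r/\Delta_r'$ with a power of $k$. Consider the map
$$K(R,s)\longrightarrow\Delta_R/\Delta_R'\times\Delta_s/\Delta_s'=k^n\times k^m,\qquad u\mapsto(u,Au).$$
After truncating $A$ and raising the last $m$ coordinates to a power $q^N$, this is the reduction of a closed immersion into a polydisc. By (A2), its image is a Zariski closed subgroup of dimension $n$.

Let $I(R,s)$ be the projection of this subgroup to $k^m$, and let $H(R,s)\subseteq k^n$ be the kernel of the projection. Thus $H(R,s)$ is the reduction of $\{|u|\le R,\ |Au|<s\}$. Define the \emph{rank}
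$$\rho(R,s)=\dim I(R,s)=n-\dim H(R,s).$$
The group $I(R,s)$ grows with $R$, and $H(R,s)$ grows with $s$. Hence \emph{$\rho$ is nondecreasing in $R$ and nonincreasing in $s$}.

\begin{prop}\label{decomp}
If $R\le R'$, $s'\le s$ and $\rho(R,s)=\rho(R',s')$, then
$$K^0(R',s)=K^0(R',s')+K^0(R,s).$$
\end{prop}

\begin{proof}
By Corollary~\ref{sum}, it is enough to show that the supremum gauge of $K^0(R',s)$ is the maximum of the other two. If it is not, there is $G\in M$ whose maximum absolute value is $1$ on $K^0(R',s)$, but less than $1$ on both $K^0(R',s')$ and $K^0(R,s)$.

Let $\sigma\in[s',s]$ be the infimum of the $t$ for which $\max_{K^0(R',t)}|G|=1$. By Lemma~\ref{disc} and (S), $G(K(R',\sigma))$ contains $\Delta_1$. So it meets uncountably many cosets of $\mm$.

On the other hand, monotonicity gives $\rho(R,\sigma)=\rho(R',\sigma)$, so $I(R,\sigma)$ has finite index in $I(R',\sigma)$. This says that
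$$K(R,\sigma)+\bigcup_{t<\sigma}K(R',t)$$
has finite index in $K(R',\sigma)$. On $K(R,\sigma)$, and on each $K(R',t)$ with $t<\sigma$, the function $G$ takes finitely many values modulo $\mm$, because $|G|<1$ on the identity component. The union is increasing and can be taken over a sequence of $t$. So $G(K(R',\sigma))$ is countable modulo $\mm$, a contradiction.
\end{proof}

\begin{cor}\label{stable}
There are $R_1,s_1>0$ such that
$$K^0(S,s)=X^0_S+K^0(R,s)\qquad\text{whenever } S\ge R\ge R_1\text{ and }s\le s_1.$$
\end{cor}

\begin{proof}
Choose $(R_1,s_1)$ at which $\rho$ is maximal. Then $\rho$ is constant for $R\ge R_1$ and $s\le s_1$. For an $L$-point $x$ of $K^0(S,s)$, Proposition~\ref{decomp} shows that $K^0(S,s')\cap(x+K^0(R,s))$ is nonempty for every $s'\le s$. Now apply (S).
\end{proof}

The behavior of $A$ near $0$ is governed by
$$\rho_0(A)=\min_R\max_s\rho(R,s)\le\min(m,n).$$

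\begin{prop}\label{localrank}
\leavevmode
\begin{enumerate}
\item If $\rho_0(A)=n$, then $Z(A)=\ker A$, and this group is locally compact. If $\rho_0(A)<n$, then $\ker A$ is not locally compact.
\item The map $A\colon C^n\to C^m$ is open if and only if $\rho_0(A)=m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\rho_0(A)=n$. Given $r>0$, choose $s\in|C^\times|$ with $\rho(r,2s)=n$. Then $H(r',2s)$ is finite for all $r'\ge r$. Let $R\in|C^\times|$, and let $r'$ be the maximum of $|u|$ on $K^0(R,s)$. Lemma~\ref{disc}, applied to a coordinate, shows that $H(r',2s)$ is infinite. So $r'<r$. Each component of $K(R,s)$ has a $C$-point, so $X_R$ is covered by balls of radius $r$ centered in $C^n$. As $r$ and $R$ are arbitrary, $Z(A)$ consists of $C$-points. It is locally compact because it is closed in $\Aff^n_C$.

Now suppose that $\rho_0=\rho_0(A)<n$. Take any $r_0\in|C^\times|$ so small that $\max_s\rho(r,s)=\rho_0$ for all $r\le r_0$. Choose sequences $r_0>r_1>\cdots$ and $t_1>t_2>\cdots$ in $|C^\times|$, tending to $0$, with $\rho(r_j,t_j)=\rho_0$ for $j\geq1$. Then $\rho(r_0,t_j)=\rho_0$ too, and Proposition~\ref{decomp} gives
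$$K^0(r_0,t_j)=K^0(r_0,t_{j+1})+K^0(r_j,t_j).$$
By (A3), each $C$-point of $K^0(r_0,t_j)$ is therefore within $r_j$ of a $C$-point of $K^0(r_0,t_{j+1})$. By completeness, each $C$-point of $K^0(r_0,t_1)$ is within $r_1$ of $\ker A$.

Since $H(r_0,t_1)$ is infinite, some coordinate has maximum $r_0$ on $K^0(r_0,t_1)$. By Lemma~\ref{disc} and (A3), that coordinate takes every value of $C\cap\Delta_{r_0}$ at a $C$-point. So $\ker A\cap\Delta_{r_0}$ meets infinitely many cosets of $\Delta'_{r_0}$, and is not compact. This holds for arbitrarily small $r_0$.

(2) If $A$ is open, then for each $R$ there is $s\in|C^\times|$ such that $I(R,s)$ contains all vectors over the residue field of $C$. These are Zariski dense, so $\rho(R,s)=m$.

Conversely, let $R\in|C^\times|$ and suppose that $\rho(R,s)=m$. Then $I(R,\sigma)=k^m$ for all $\sigma\le s$. For $y\in C^m\cap\Delta_s$, the minimum $\sigma$ of $|Au-y|$ on $\Delta_R$ is attained at an $L$-point. If $\sigma$ were positive, the equality $I(R,\sigma)=k^m$ would let us lower it. So $\sigma=0$, and by (A3), $y$ lies in the closure of $A(C^n\cap\Delta_R)$. This closure is thus a neighborhood of $0$ for every $R$. Since $C^n$ is complete, successive approximation shows that $A$ is open.
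\end{proof}

\begin{lemma}\label{adjointrank}
If $A$ has rank $m$ at $(R,s)$, then $A^*$ has rank $m$ at $(1/s,1/R)$.
\end{lemma}

\begin{proof}
Composing $A$ with scalars, we may assume that $R=s=1$. We must show that $H_*(1,1)$ is finite. Let $w=(w_1,\dots,w_m)$ be the reduction of $Au$, a vector of functions on the perfection of $\widetilde K$. Since $I(1,1)=k^m$, the $w_j$ are algebraically independent on some irreducible component. Let $E$ be its function field with the $w_j$ adjoined. It is finitely generated over $k$, so the algebraic closure of $k(w)$ in $E$ is finite over $k(w)$.

Let $|v|\le1$ and $|A^*v|<1$. By~\eqref{green}, $B_A(\,\cdot\,,v)$ is bounded by $1$ on $K$, and its reduction $b$ satisfies $b^q-b=-\bar v\cdot w$. This $b$ lies in the perfection of $E$ and is separable over $E$, so $b\in E$. Then $b+b^p+\dots+b^{q/p}\in E$ is a root of $z^p-z=-\bar v\cdot w$. No nonzero linear form in $w$ equals $h^p-h$ with $h\in k(w)$. By Artin--Schreier theory, only finitely many $\bar v$ can occur.
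\end{proof}

\section{Proofs}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basechange}, $\pi_0Z(A)=\pi_0X$. Take $R_1,s_1$ as in Corollary~\ref{stable}.

\medskip\noindent\emph{Step 1: Every component of $X$ has an $L$-point.}

Let $\xi\in X_R$. The components of $\xi$ in the sets $K(R,1/j)$, for $j\geq1$, form a decreasing sequence of compact connected $G_\delta$ sets. Their intersection is a connected subset of $X$, and it has an $L$-point by (S).

\medskip\noindent\emph{Step 2: The component of $0$.}

Put
$$D_s=X\cap\bigcup_SK^0(S,s),\qquad N=\bigcap_sD_s.$$
These are subspaces of $X$. For each $S$, the set $D_s\cap X_S$ is the trace on $X_S$ of a union of components of $K(S,s)$. So $D_s$ is open and closed in $X$. Therefore $N$ is a closed $G_\delta$ set containing the component of $0$. We show that $N$ is connected.

Suppose that $N$ is the disjoint union of closed sets $W\ni0$ and $W'\neq\emptyset$. Each $X^0_S$ is connected, so it lies in $W$. Choose an $L$-point $u$ of $W'$, and take $R\ge R_1$. The connected set $u+X^0_R$ lies in $W'$. By compactness, $u+K^0(R,s)$ misses $W$ for some $s\le s_1$. But $u\in D_s$, so $u\in K^0(S,s)$ for some $S\ge R$. Corollary~\ref{stable} then says that $u+K^0(R,s)$ meets $X^0_S\subseteq W$, a contradiction.

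Thus the components of $X$ are the translates of $N$ by $L$-points, and $\pi_0X=X(L)/N(L)$ is a vector space. Any two extensions of $C$ lie in a common saturated one. So this structure is independent of $L$, and it is the unique one with the property in part~(1).

\medskip\noindent\emph{Step 3: Local compactness.}

The image $U_s$ of $D_s$ in $\pi_0X$ is an open and closed subspace, and $\bigcap U_s=0$. For $s\le s_1$, Corollary~\ref{stable} shows that $U_s$ is also the image of $X\cap K^0(R_1,s)$. So $U_s$ is compact, and the $U_s$ form a neighborhood basis at $0$. Translations are homeomorphisms. Hence $\pi_0X$ is a locally compact Hausdorff topological vector space. It is $\sigma$-compact because $X$ is.

\medskip\noindent\emph{Step 4: The pairing is continuous.}

On $X\times X_*$ we have $B_A=\langle\;,\;\rangle$. This is locally constant in each variable, so it descends to components. If $v\in X_*$ and $|v|<1/s$, then $\langle\,\cdot\,,v\rangle$ is defined on every $K^0(S,s)$, and so vanishes there. Hence $U_s$ annihilates $v$. The same holds with $A$ and $A^*$ exchanged. By Step~3, every point of $\pi_0X_*$ has a neighborhood represented by a bounded subset of $X_*$. Joint continuity follows.

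\medskip\noindent\emph{Step 5: Every continuous linear $\chi\colon\pi_0X\to\Fq$ comes from $X_*$.}

Let $R_1^*,s_1^*$ be the constants of Corollary~\ref{stable} for $A^*$, and fix $R_0\ge1/s_1^*$. For each $R\ge R_0$, Corollary~\ref{local}(1) provides $v_R$ with
\begin{equation}\label{vR}
|A^*v_R|<1/R,\qquad\chi=\langle\,\cdot\,,v_R\rangle\ \text{ on }X_R.
\end{equation}
We claim that the $v_R$ can be chosen bounded. Put $S_0=\max\{R_1^*,|v_{R_0}|\}$. By Corollary~\ref{local}(2), $v_R-v_{R_0}\in K^0_*(S,1/R_0)$ for some $S\ge S_0$. Corollary~\ref{stable} lets us write
$$v_R-v_{R_0}=v'+v'',\qquad v'\in X^0_{*,S},\qquad v''\in K^0_*(S_0,1/R_0).$$
The vector $v'$ is killed by $A^*$ and annihilates $X$. So $v_R-v'=v_{R_0}+v''$ still satisfies~\eqref{vR}, and it lies in $\Delta_{S_0}$. This proves the claim.

Let $\eta\in\Aff^m_L$ be a cluster point of these vectors as $R\to\infty$. Then $\eta\in X_*$. For each $L$-point $u$ of $X$, the function $\langle u,\,\cdot\,\rangle$ is constant near $\eta$, so its value at $\eta$ is $\chi(u)$. Thus the component of $\eta$ induces $\chi$.

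\medskip\noindent\emph{Step 6: Conclusion.}

By Steps~4 and~5, applied to both $A$ and $A^*$, the maps
$$\pi_0X_*\to\Hom(\pi_0X,\Fq),\qquad\pi_0X\to\Hom(\pi_0X_*,\Fq)$$
are continuous and surjective. Continuous linear forms separate points, so the surjectivity of each map implies the injectivity of the other. Both are homeomorphisms by the open mapping theorem for $\sigma$-compact locally compact groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{naive}]
Since $\rho_0\le\min(m,n)$, Proposition~\ref{localrank} shows that each of (1) and (2) is equivalent to
$$m=n=\rho_0(A)=\rho_0(A^*).$$
In that case $Z(A)=\ker A$ is totally disconnected, and likewise for $A^*$. So Theorem~\ref{main} gives (4). Trivially (4) implies (1).

\medskip\noindent\emph{(2) implies (3).}
We show that a given nonzero $y\in C^m$ lies in the image of $A$. After a linear change of coordinates, $y=(1,0,\dots,0)$. Let $P=\diag(1-\tau,1,\dots,1)$. Both $P$ and $P^*$ are open, with kernel $\Fq y$. So $PA$ satisfies (2), hence (4). As $y$ is a nonzero element of $\ker(PA)^*$, there is $u\in\ker PA$ with $B_{PA}(u,y)\ne0$. By~\eqref{chain}, this value is $B_P(Au,y)$. Hence $Au$ is a nonzero element of $\Fq y$. The argument for $A^*$ is the same.

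\medskip\noindent\emph{(3) implies (1).}
If $C$ has a countable dense subset, (2) follows from the open mapping theorem for Polish groups. Otherwise $C$ meets uncountably many cosets of $\Delta_s$, for every $s\in|C^\times|$. Fix such an $s$ and a standard basis vector $y$ of $C^m$. Consider the approximate kernels
$$W_R=\{(u,c):|u|\le R,\ |c|\le R,\ |Au-cy|\le s/2\}$$
of the matrix $(A,-y)$. Since $A$ is surjective, for some integer $R$ the coordinate $c$ takes infinitely many values modulo $\Delta_s$ on $W_R$. Then $\max_{W_R^0}|c|>s$, so $c$ takes every value in $\Delta_s$, by Lemma~\ref{disc}. Hence $I(R,s)$ contains the coordinate axis through $y$.

For large $R$ this holds for all the axes, so $\rho(R,s)=m$. As $s$ is arbitrarily large, Lemma~\ref{adjointrank} gives $\rho_0(A^*)=m$. So $\ker A^*$ is locally compact, and by symmetry so is $\ker A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spherical}]
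Call a set a \emph{cell} if it is a translate, by a $C$-point, of some $K^0(R,s)$ for a matrix over $\FF$, with $R,s\in|C^\times|$. By (A3) and Step~1 above, surjectivity will follow if every decreasing sequence of cells $Y_j$ has a common $C$-point.

We use induction on $n$, the case $n=0$ being trivial. By Lemma~\ref{disc}, the last coordinate maps the $Y_j$ onto nested discs with centers in $C$. These have a common point $c\in C$. The slices $Y_j\cap\{u_n=c\}$ are nonempty. Each is open and closed in a translate of an approximate kernel in $n-1$ variables, so by (A3) it is a finite disjoint union of cells. K\"onig's lemma selects a decreasing sequence of these cells, and the inductive hypothesis applies.

The description of the kernel follows from Theorem~\ref{main} and the surjectivity for $A^*$.
\end{proof}

\section{Pairings for $t$-modules}

Fix $\theta\in C$ with $|\theta|>1$. A $t$-module is an $\Fq$-algebra homomorphism $a\mapsto\phi_a$ from $\Fq[t]$ to $M_d(C\{\tau\})$ such that the constant term $\partial\phi_t$ differs from $\theta$ by a nilpotent matrix. Its exponential is the entire series $e=1+e_1\tau+\cdots$ satisfying $e\,\partial\phi_a=\phi_ae$~\cite{Anderson}. Its period lattice is $\Lambda=\ker e$. The following extends Poonen's description of $\ker e^*$ for Drinfeld modules. It does not require $\phi$ to be abelian or uniformizable.

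\begin{cor}\label{tmodule}
The group $\pi_0Z(e^*)$, with $a$ acting through $\phi_a^*$, is the Pontryagin dual of $\Lambda$ as an $\Fq[t]$-module.
\end{cor}

\begin{proof}
The group $\Lambda$ is discrete, so $Z(e)=\Lambda$ by Proposition~\ref{localrank}. Apply Theorem~\ref{main}. For $u\in\Lambda$ and $e^*v=0$, formula~\eqref{chain} gives
$$B_e(\partial\phi_au,v)=B_{e\,\partial\phi_a}(u,v)=B_{\phi_ae}(u,v)=B_e(u,\phi_a^*v).\qedhere$$
\end{proof}

We now show that the components in Theorem~\ref{main} are needed. The first example imitates the classical construction of Fatou--Bieberbach domains from H\'enon maps. Non-surjective exponentials go back to Anderson and Coleman~\cite{Anderson}.

\begin{example}\label{henon}
Let
$$\phi_t=\theta\begin{pmatrix}1&0\\ \tau&1\end{pmatrix}\begin{pmatrix}1&\tau\\0&1\end{pmatrix}.$$
The relation $e\theta=\phi_te$ determines the $e_i$ recursively and gives
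$$|e_i|\le|\theta|^{1-q^i}\max\{|e_{i-1}|^q,|e_{i-2}|^{q^2}\},$$
so $e$ is indeed entire. The map $\phi_t$ is bijective. Thus $e(u)=0$ implies $e(\theta^{-j}u)=0$ for all $j\geq 0$. Since $e$ is injective near $0$, we get $\ker e=0$.

On the other hand, $\theta e^*=e^*\phi_t^*$, so every fixed point of $\phi_t^*$ lies in $\ker e^*$. With $c=\theta^{-1}-1$, the vector $\theta^{-1}(x,y)$ is fixed exactly when
$$y=(cx)^q\quad\text{and}\quad x=\theta c^{q+q^2}x^{q^2}.$$
There are $q^2$ solutions. So $\ker e^*\ne0$, and the two kernels are not dual. By Corollary~\ref{tmodule}, $Z(e^*)$ is connected. By Proposition~\ref{localrank}, $\ker e^*$ is therefore not locally compact, and $e^*$ is not open.
\end{example}

\begin{example}
One cannot in general repair the duality by taking quotients of $\ker A$ and $\ker A^*$ and keeping the pairing. Suppose that $C$ has a countable dense subset, as the completed algebraic closure of $\Fq((1/\theta))$ does. The map $e^*$ of Example~\ref{henon} is not open, so it is not surjective. Choose $y\notin e^*(C^2)$, and $g\in GL_2(C)$ with $gy=(1,0)$. Put
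$$P=\diag(1-\tau,1)\,g,\qquad A=Pe^*.$$
Then $\ker A^*=\ker P^*$ has $q$ elements, so $Z(A)$ has $q$ components. But $\ker A=\ker e^*$ lies in the connected set $Z(e^*)$. So only one component has $C$-points, and the pairing $\ker A\times\ker A^*\to\Fq$ is identically zero. In particular, the hypothesis of Theorem~\ref{spherical} cannot be dropped.
\end{example}

\section{Questions}

In one variable, \cite{Poonen} also describes which subgroups of $C$ occur as kernels. Our proofs do not need such a description, and do not give one.

\begin{question}
Which locally compact subspaces of $C^n$ are kernels of matrices satisfying the conditions of Theorem~\ref{naive}?
\end{question}

A matrix is a complex of length one, and Theorem~\ref{main} concerns only the components of its kernel.

\begin{question}
Is there a duality for bounded complexes of free $\FF$-modules of finite rank that also accounts for the identity components?
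\end{question}

\end{document}
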